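\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage{indentfirst}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{corollaryresult}[result]{Corollary}

\newcommand{\op}{\operatorname}
\newcommand{\ce}[2]{\op{C}_{#1}(#2)}
\newcommand{\no}[2]{\op{N}_{#1}(#2)}
\newcommand{\rup}[2]{\op{O}^{#1}(#2)}
\newcommand{\irr}{\op{Irr}}
\newcommand{\Aut}{\op{Aut}}
\newcommand{\Out}{\op{Out}}
\newcommand{\PSL}{\op{PSL}}
\newcommand{\GL}{\op{GL}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\epsilon}{\varepsilon}

\title{On the number of irreducible characters of degree divisible by a prime in finite groups}
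\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Moret\'o conjectured that, if a finite group $G$ has $n$ irreducible characters of degree divisible by $p$, then every chain of subgroups above a Sylow $p$-normalizer has length at most $n$. A solvable counterexample has recently been found. We prove that, for each $n$, the conjecture can fail only for finitely many primes, and that it has only finitely many counterexamples in which $p=2$ or $G$ is $p$-solvable.
\end{abstract}

\section{Introduction}

This paper is concerned with a quantitative form of the Theorem of It\^o--Michler. Let $G$ be a finite group, let $p$ be a prime and let $P$ be a Sylow $p$-subgroup of $G$. We write $\irr_p(G)$ for the set of irreducible characters of $G$ of degree divisible by $p$, and $c_p(G)$ for the largest length of a chain of subgroups from $\no{G}{P}$ to $G$. By It\^o--Michler, $c_p(G)=0$ if $\irr_p(G)$ is empty. Goldstein, Guralnick, Lewis, Moret\'o, Navarro and Tiep proved in \cite{GGLMNT} that $c_p(G)\leq 1$ if $|\irr_p(G)|=1$, and Moret\'o conjectured in \cite[Conjecture~4.4]{Moreto} that
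\[ c_p(G)\leq |\irr_p(G)| \]
for every finite group.

The conjecture does not hold as stated. Chen and Zhao \cite{CZ} found a solvable group of order $1344$ with $|\irr_3(G)|=2$ and $c_3(G)=3$. They also announce that the conjecture is true for supersolvable groups, and for groups of Fitting height at most $2$ with $|\irr_p(G)|=2$. This leaves open whether $c_p(G)$ is bounded by any function of $|\irr_p(G)|$. As far as we know, no such bound was available even for solvable groups.

We prove here that a bound exists for $p$-solvable groups, and for all finite groups when $p=2$. In fact, in these cases the conjectured inequality itself has only finitely many exceptions for each value of $|\irr_p(G)|$.

\begin{result}
\label{result:main}
There is a function $f$ with the following property. Let $G$ be a finite group, let $p$ be a prime and let $n=|\irr_p(G)|$. If $c_p(G)>n$, then $p\leq f(n)$. If, in addition, $p=2$ or $G$ is $p$-solvable, then $|G|\leq f(n)$.
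\end{result}

Notice that $n$ alone bounds neither $p$ nor $|G:\no{G}{P}|$. The groups $\PSL_2(p^a)$, and the affine groups $\op{AGL}_1(q)$ with $p\mid q-1$, all have exactly one irreducible character of degree divisible by $p$. Since $c_p(G)\leq\log_2|G|$, the theorem has the following consequence.

\begin{corollaryresult}
\label{result:bound}
Let $G$ be a finite group, let $p$ be a prime and let $n=|\irr_p(G)|$. If $p$ is large enough in terms of $n$, then Moret\'o's conjecture holds for $G$ and $p$. If $p=2$ or $G$ is $p$-solvable, then $c_p(G)$ is bounded in terms of $n$ only.
\end{corollaryresult}

One case remains open: we do not know how to bound $c_p(G)$ when $p$ is one of the finitely many odd primes not exceeding $f(n)$ and $G$ is not $p$-solvable. We also make no attempt to compute $f$.

The second part of Theorem~\ref{result:main} depends on an analogue of Landau's theorem that there are only finitely many groups with a given number of irreducible characters. The examples above show that the parameter $m$ is needed.

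\begin{result}
\label{result:landau}
Let $G$ be a finite group with $|\irr_p(G)|\leq n$, and assume that $p=2$ or that $G$ is $p$-solvable. If $G$ has a quotient of order $m$ without a normal Sylow $p$-subgroup, then $|G|$ is bounded in terms of $n$ and $m$.
\end{result}

Our starting point is the method used by Grittini \cite{Grittini} for a Galois version of the Theorem of It\^o--Michler. There, characters of degree divisible by $p$ come from three sources: core partitions (in a section due to Malle), characters of a torus moved by a field automorphism, and orbits of length divisible by $p$ on the characters of a minimal normal subgroup. In \cite{Grittini} one suitable character is enough. We use the same sources to produce unboundedly many, together with semisimple elements of Zsigmondy order as in \cite{MMRS}. For the orbits, \cite{Grittini} relies on the classification of $p$-concealed and $p$-exceptional groups. We use counting arguments instead, because in our setting such actions do occur: the example of Chen and Zhao has two chief factors on which all orbits have length prime to $3$.

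To limit the number of such factors we prove a result on coprime actions, which may be of independent interest.

\begin{result}
\label{result:coprime}
Let a $p$-group $P$ act on a $p'$-group $K$, with $K=[K,P]$. If at most $n$ irreducible characters of $K$ are not $P$-invariant, then $|K|$ is bounded in terms of $n$.
\end{result}

All groups are finite, and we use the Classification of finite simple groups. Unless stated otherwise, \emph{bounded} means bounded above in terms of $n$ only; in particular, bounds do not depend on $p$. An orbit is \emph{singular} if its length is divisible by $p$, that is, if none of its points is fixed by a Sylow $p$-subgroup.

Two facts are used throughout. First, a group without a normal Sylow $p$-subgroup has an irreducible character of degree divisible by $p$ (It\^o--Michler). Second, if $M\lhd G$, then by Clifford's theorem at most $|\irr_p(G)|$ orbits of $G$ on $\irr(M)$ are singular or contained in $\irr_p(M)$.

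\section{Simple groups and characters of degree divisible by $p$}

Let $\cR_p$ be the class of simple groups consisting of the groups $\PSL_2(p^f)$, together with ${}^2B_2(2^f)$ if $p=2$ and ${}^2G_2(3^f)$ if $p=3$.

\begin{proposition}
\label{proposition:simple}
Let $S\notin\cR_p$ be a non-abelian simple group of order divisible by $p$. If $\Aut(S)$ has at most $n$ orbits on $\irr_p(S)$, then $|S|$ is bounded.
\end{proposition}

\begin{proof}
Let $(S,p)$ run through a sequence of such pairs with $|S|\to\infty$. We show that the number of orbits is unbounded. We may pass to subsequences, and in particular discard finitely many groups.

Suppose that $S=\op{Alt}_m$. If a partition of $m$ has weight $w$ and its $p$-core has size at least $p$, then the corresponding character of $\op{Sym}_m$ lies in a $p$-block of non-maximal defect. Its constituents on $S$ lie in $\irr_p(S)$ if $p$ is odd. The same is true if $p=2$ and $w\geq1$, since then the defect groups are not contained in $S$. Each $\Aut(S)$-orbit comes from at most two partitions.

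There is a $p$-core of some size $s\equiv m\pmod p$ with $p\leq s\leq 3p$. This follows from \cite{GO} if $p\geq5$; there are $3$-cores of sizes $4,5,6$ and $2$-cores of sizes $3,6$. At least $(m-s)/p$ partitions of $m$ have this core, so we are done if $m/p$ is unbounded. Suppose that $m/p$ is bounded, and let $\pi$ be the partition function. At most $2m\,\pi(m-p)$ partitions of $m$ have a hook of length $p$, and this is $o(\pi(m))$ by the Hardy--Ramanujan formula. Hence the number of $p$-cores of size $m$ is unbounded.

Now let $S=G/\op{Z}(G)$, where $G=\mathbf{G}^F$ is a simply connected group of Lie type in characteristic $r$. Let $q$ be the absolute value of the eigenvalues of $F$ on the character group of a maximal torus, and let $G^*=\mathbf{G}^{*F}$ be the dual group. For a semisimple element $s\in[G^*,G^*]$, the Lusztig series $\mathcal{E}(G,s)$ consists of characters of $S$ \cite[Lemma~4.4]{NT}. We use the following consequences of Jordan decomposition \cite[Section~2.6]{GM}.
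\begin{itemize}
\item If $\ce{\mathbf{G}^*}{s}$ is a maximal torus $\mathbf{T}$, the series contains a character of degree $|G^*:\mathbf{T}^F|_{r'}$.
\item If $\ce{\mathbf{G}^*}{s}^\circ$ is not a torus, the series contains a character of degree divisible by $r$.
\end{itemize}
Moreover, automorphisms permute the series and preserve the order of $s$.

Assume first that the rank is unbounded, so that $S$ is $\PSL_m^\epsilon(q)$ or has type $B_m$, $C_m$ or $D_m^\epsilon$. For $1\leq i\leq m$, put $f_i=q^i-\epsilon^i$ in the first case and $f_i=q^{2i}-1$ in the others, except that $f_m=q^m-\epsilon$ in type $D_m^\epsilon$. Let $7\leq j<m/2$, with $m-j$ odd in type $D_m^-$. Then $G^*$ has a maximal torus $T_j$ of order
\[ \frac{f_jf_{m-j}}{f_1},\qquad (q^j+1)(q^{m-j}-1),\qquad (q^j+1)(q^{m-j}+1), \]
respectively in the first case, in type $D_m^-$, and in the remaining types. The number $|G^*:T_j|_{r'}$ is a multiple of $f_i$ for every $i\neq j,m-j$.

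Choose elements $u_j,v_j\in T_j$ whose orders are Zsigmondy primes for the factors indexed by $j$ and $m-j$. These primes are distinct and do not divide $|\op{Z}(G)|$. Hence $s_j=u_jv_j$ lies in $[G^*,G^*]$ and has connected centralizer, and its eigenvalues show that this centralizer is a torus. The orders of the $s_j$ are pairwise distinct, and so are those of the $u_j$. If $p\neq r$, then $p$ divides some $f_i$, so $\mathcal{E}(G,s_j)$ meets $\irr_p(S)$ for all but at most one $j$. If $p=r$, then $\mathcal{E}(G,u_j)$ meets $\irr_p(S)$ for all $j$.

Finally, assume that the type is fixed and $q\to\infty$. Then $|\Out(S)|=O(\log q)$, the index of $[G^*,G^*]$ in $G^*$ is $O(1)$, and a conjugacy class meets a maximal torus in $O(1)$ elements. It is therefore enough to find, in one torus, at least $cq$ elements $s\in[G^*,G^*]$ whose series meet $\irr_p(S)$, for some constant $c>0$.

If $p=r$, then $\mathbf{G}^*$ has a proper $F$-stable Levi subgroup $\mathbf{L}$ which is not a torus, because $S\notin\cR_p$. We take $s$ in $\op{Z}(\mathbf{L})^{\circ F}$.

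If $p\neq r$, we need only a maximal torus $T=\mathbf{T}^F$ with $p\mid|G^*:T|$, since all but $O(|T|/q)$ elements of $T$ have centralizer $\mathbf{T}$. A maximally split torus $T_0$ has order $\prod_J(q^{|J|}-1)$, where $J$ runs over the $F$-orbits of simple roots. If $T_0$ is not suitable, then $p$ divides $q'-1$, where $q'=q^{|J|}$ for some $J$. The Levi subgroup defined by $J$ has a maximal torus $T$ of order $|T_0|\,t/(q'-1)$, where $t=(q+1)^2$ if $J$ has type ${}^2A_2$, $t=q'+\sqrt{2q'}+1$ if it has type ${}^2B_2$, and $t=q'+1$ otherwise. In each case $t_p\neq(q'-1)_p$. Thus $|T|_p\neq|T_0|_p=|G^*|_p$, and $T$ is suitable.
\end{proof}

Every non-abelian simple group $S$ has a prime divisor $p$ with $S\notin\cR_p$. Hence we recover the following well-known fact.

\begin{corollary}
\label{corollary:orbits}
If $S$ is a non-abelian simple group and $\Aut(S)$ has at most $n$ orbits on $\irr(S)$, then $|S|$ is bounded.
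\end{corollary}

\section{Almost-simple groups}

In this section we treat the outer automorphisms, and then the non-abelian minimal normal subgroups of an arbitrary group. The argument for $\cR_p$ in the next proof is a counting version of the one with torus characters in \cite[Section~3]{Grittini}.

\begin{proposition}
\label{proposition:field}
Let $A$ be an almost-simple group with socle $S$, and suppose that $p\mid|A:S|$ and that either $p\nmid|S|$ or $S\in\cR_p$. Let $\mathcal{X}$ be the union of the singular orbits of $A$ on $\irr(S)$. If $\mathcal{X}$ meets at most $n$ orbits of $\Aut(S)$, then $|S|$ is bounded. If $p\nmid|S|$, then $\mathcal{X}$ is not empty.
\end{proposition}

\begin{proof}
In both cases $S$ is of Lie type, and $\Out(S)$ has a cyclic normal Sylow $p$-subgroup, generated by a field automorphism (see \cite[Theorem~2.5.12]{GLS}). Hence $A$ contains a field automorphism $x$ of order $p$, and $\mathcal{X}$ contains every character not fixed by $x$.

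Suppose that $p\nmid|S|$, so that $p$ is odd. The numbers of characters and of classes of $S$ fixed by $x$ are both equal to the class number $k(\ce{S}{x})$, and the fixed classes are those which meet $\ce{S}{x}$ \cite[Chapter~13]{Isaacs}. A proper subgroup does not meet every class, so $\mathcal{X}\neq\emptyset$.

Keep the notation of the previous section, let $l$ be the rank of $\mathbf{G}$, and let $d=|\op{Z}(G)|\leq l+1$. By \cite[Theorem~1.1]{FG}, we have $k(S)\geq q^l/d$ and $k(\ce{S}{x})\leq 27.2\,q^{l/p}$. Since $|\Out(S)|=O(d\log q)$, the ratio $|\mathcal{X}|/|\Out(S)|$ tends to infinity with $|S|$.

Suppose now that $S\in\cR_p$ is defined over the field of $p^f$ elements. A Borel subgroup $B$ has a cyclic $p$-complement $T$ of order $p^f-1$ or $(p^f-1)/2$, and we may assume that $x$ acts on $T$ by $t\mapsto t^{p^{f/p}}$. If $\theta\in\irr(T)$ and $\theta^2\neq1$, then inflating $\theta$ to $B$ and inducing to $S$ gives an irreducible character, which determines $\{\theta,\overline{\theta}\}$. This character is fixed by $x$ only if $\theta^{p^{f/p}\pm1}=1$, and there are at most $2p^{f/2}$ such $\theta$. Since $|\Out(S)|\leq2f$, the ratio $|\mathcal{X}|/|\Out(S)|$ again tends to infinity.
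\end{proof}

\begin{theorem}
\label{theorem:nonabelian}
Let $M=S_1\times\dots\times S_k$ be a minimal normal subgroup of $G$, where $S_i\cong S$ is non-abelian simple, and let $P$ be a Sylow $p$-subgroup of $G$ which does not centralize $M$. Suppose that at most $n$ orbits of $G$ on $\irr(M)$ are singular or contained in $\irr_p(M)$. Then either $|M|$ is bounded, or $S\in\cR_p$ and $P\leq M\ce{G}{M}$.
\end{theorem}

\begin{proof}
We call the $\Aut(S)$-orbits on $\irr(S)$ \emph{colours}. A character $\theta_1\times\dots\times\theta_k$ of $M$ assigns a colour to each factor, and the resulting multiset of colours is constant on $G$-orbits. There are at least four colours, by \cite[Theorem~12.15]{Isaacs}.

Suppose first that $P$ has an orbit $\Delta$ of length greater than $1$ on the factors. Take four distinct colours. Give the first to a proper non-empty subset $\Gamma$ of $\Delta$ and the second to $\Delta\smallsetminus\Gamma$, and use the other two arbitrarily outside $\Delta$. A Sylow $p$-subgroup of $G$ stabilizing $\Delta$ is conjugate to $P$ in the stabilizer of $\Delta$. It is therefore transitive on $\Delta$, and does not stabilize $\Gamma$. Thus every character with such a colouring lies in a singular orbit. We obtain $(|\Delta|-1)(k-|\Delta|+1)\geq k-1$ different multisets, so $k$ is bounded. By varying the first colour we see that the number of colours is bounded. Hence $|M|$ is bounded, by Corollary~\ref{corollary:orbits}.

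We can now assume that $P$ lies in the kernel $B$ of the action of $G$ on the factors. Let $A$ be the group of automorphisms induced by $B$ on $S_1$; the groups induced on the other factors are conjugate to $A$. Let $\mathcal{Y}$ be the union of $\irr_p(S_1)$ and of the singular orbits of $A$ on $\irr(S_1)$. Since $B\lhd G$, a character of $M$ whose first component is in $\mathcal{Y}$ has degree divisible by $p$ or lies in a singular $G$-orbit.

If $p\nmid|S|$, then $p\mid|A:S_1|$, because $P$ does not centralize $M$. So $\mathcal{Y}\neq\emptyset$, by It\^o--Michler or by Proposition~\ref{proposition:field}. Varying the number of non-principal components, we get $k\leq n$. Taking all components but the first to be principal, we see that $\mathcal{Y}$ meets at most $n$ colours. Suppose that $|S|$ exceeds the bounds of Propositions~\ref{proposition:simple} and~\ref{proposition:field}. Then $p\mid|S|$, so $S\in\cR_p$, and so $p\nmid|A:S_1|$. Therefore $P$ induces inner automorphisms on $M$.
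\end{proof}

\section{Coprime actions}

We begin with a lemma which allows us to count conjugacy classes in place of characters.

\begin{lemma}
\label{lemma:classes}
Let $A$ be a normal $p'$-subgroup of $G$. Then $G$ has the same number of singular orbits on $\irr(A)$ and on the conjugacy classes of $A$.
\end{lemma}

\begin{proof}
The total numbers of orbits agree, by Brauer's permutation lemma. Let $P$ be a Sylow $p$-subgroup of $G$ and let $N=\no{G}{P}$. On any $G$-set, the non-singular orbits correspond to the $N$-orbits on the fixed points of $P$. The $P$-invariant characters and classes of $A$ are in $N$-equivariant bijection with the characters and classes of $\ce{A}{P}$, by the Glauberman correspondence and by intersection respectively. Now apply Brauer's lemma to the action of $N$ on $\ce{A}{P}$.
\end{proof}

We also need the following results on automorphisms with few fixed points.

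\begin{theorem}
\label{theorem:quoted}
Let $X$ be a finite group.
\begin{enumerate}[\rm(1)]
\item {\rm(Hartley \cite{Hartley}, Hartley--Turau \cite{HT})} If $X$ has an element of prime power order whose centralizer has order at most $m$, then the index and the Fitting height of the solvable radical of $X$ are bounded in terms of $m$.
\item {\rm(Khukhro \cite{Khukhro})} If $X$ is nilpotent and has an automorphism of prime order $e$ with at most $m$ fixed points, then the derived length of $X$ is bounded in terms of $e$ and $m$.
\item {\rm(Shalev \cite{Shalev})} If $X$ is an $r$-group and has an automorphism of $r$-power order $e$ with at most $m$ fixed points, then the derived length of $X$ is bounded in terms of $e$ and $m$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{result:coprime}]
We may assume that $K\neq1$. Let $G=K\rtimes P$. We say that $g\in K$ is \emph{moved} if its class in $K$ is not $P$-invariant. By Glauberman's lemma, this happens exactly when $g$ centralizes no Sylow $p$-subgroup of $G$. The numbers of $P$-invariant classes and characters agree, so the moved elements form at most $n$ classes of $K$. Notice that the hypotheses are inherited by the quotients of $K$ by $P$-invariant normal subgroups.

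\emph{Step 1: elements with bounded centralizer.} Let $\overline{K}=K/K_1$ be a chief factor of $G$. Then $P$ acts non-trivially on $\overline{K}$. If $\overline{K}$ is abelian, all its non-trivial elements are moved, so $|\overline{K}|\leq n+1$. Otherwise $|\overline{K}|$ is bounded by Theorem~\ref{theorem:nonabelian}.

Let $g\in K$ have moved image $\overline{g}$. The preimage of the class of $\overline{g}$ consists of moved elements, so it is the union of $j\leq n$ classes, with representatives $g=g_1,\dots,g_j$. Counting elements gives
\[ \sum_{i=1}^j\frac{1}{|\ce{K}{g_i}|}=\frac{1}{|\ce{\overline{K}}{\overline{g}}|}. \]
As in Landau's argument, this equation has finitely many solutions. Hence $|\ce{K}{g}|$ is bounded whenever $\overline{g}$ is moved.

We claim that $\overline{K}$ has a moved element $\overline{a}$ of prime order $\ell$ with the following property.
\begin{itemize}
\item[$(*)$] If $\overline{a}\in\overline{Y}\leq\overline{K}$ and $\overline{Y}$ is normalized by a Sylow $p$-subgroup $P_1$ of $G$, then $[\overline{Y},P_1]$ contains a moved element.
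\end{itemize}
If $\overline{K}$ is abelian, any $\overline{a}\neq1$ will do, since $[\overline{Y},P_1]=\overline{Y}$. Otherwise $p$ is odd and $\overline{K}=S_1\times\dots\times S_k$, where $P_1$ is transitive on the simple factors. If $k>1$, then $k\geq3$, and every element with one or two non-trivial components is moved. We take $\overline{a}\in S_1$; if $x\in P_1$ does not normalize $S_1$, then $[\overline{a},x]$ is moved. If $k=1$, then $P$ induces field automorphisms, and by Zsigmondy's theorem some prime $\ell$ divides $|\overline{K}|$ but not $|\ce{\overline{K}}{P}|$. An element $\overline{a}$ of order $\ell$ is moved, and it lies in $[\overline{Y},P_1]$ because $\overline{Y}=[\overline{Y},P_1]\ce{\overline{Y}}{P_1}$. This proves the claim.

Let $a\in K$ be an $\ell$-element with image $\overline{a}$. Then $|\ce{K}{a}|$, and hence the order of $a$, is bounded.

\emph{Step 2: a reduction.} By Theorem~\ref{theorem:quoted}(1), $K$ has a characteristic series of bounded length whose top factor has bounded order and whose other factors are nilpotent. Working down this series, we see that it is enough to bound $|Q|$ when $Q\leq K$ is a nilpotent normal subgroup of $G$ of bounded index in $K$. Passing to quotients again, we can treat one Sylow subgroup of $Q$ at a time. Hence we assume that $Q$ is an $r$-group, and we use the notation of Step~1 for this new group $K$.

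\emph{Step 3: let $c\in\langle a\rangle$ be an element of order prime to $r$ which is not moved. If $R=\ce{Q}{c}$ has bounded derived length, then $|R|$ is bounded.}

Replacing $P$ by a conjugate, we assume that $P$ centralizes $c$. Let $Y=\ce{K}{c}$, so that $\ce{G}{c}=YP$ and $|Y:R|\leq|K:Q|$. For $y\in R$, both $c$ and $y$ are powers of $cy$. Thus, if $cy$ centralizes a Sylow $p$-subgroup of $G$, this subgroup is $Y$-conjugate to $P$, and the $Y$-class of $y$ is $P$-invariant. Also, $cy$ and $cy'$ are conjugate in $K$ only if $y$ and $y'$ are conjugate in $Y$. Hence at most $n$ of the $Y$-classes in $R$ are not $P$-invariant.

Suppose that $j=|Y:R^{(i)}|$ is bounded, and let $B=R^{(i)}/R^{(i+1)}$. The $Y$-orbits on $B$ have length at most $j$, and all but at most $n$ of them meet $\ce{B}{P}$. So $|B|\leq j|\ce{B}{P}|+nj$, and $|B:\ce{B}{P}|\leq(n+1)j$. The intersection $B_0$ of the $Y$-conjugates of $\ce{B}{P}$ therefore has bounded index in $B$, and it is centralized by $[Y,P]$. Since $a\in Y$, property $(*)$ gives an element $g\in[Y,P]$ with moved image in $\overline{K}$. Centralizer orders do not increase in quotients, so $|B_0|\leq|\ce{Y}{g}|$, which is bounded. Step~3 follows by induction on $i$.

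\emph{Step 4: conclusion.} If $r=\ell$, then $Q$ has bounded derived length by Theorem~\ref{theorem:quoted}(3), and we apply Step~3 with $c=1$.

Suppose that $r\neq\ell$, and let $R_i=\ce{Q}{a^{\ell^i}}$. We know that $|R_0|$ is bounded, and that $R_i=Q$ for some bounded $i$. It remains to bound $|R_{i+1}|$, given that $|R_i|$ is bounded. Let $c=a^{\ell^{i+1}}$.

If $c$ is moved, then so is $cy$ for every $y\in R_{i+1}$. Hence $R_{i+1}$ is a union of at most $n$ classes of $\ce{K}{c}$. It then has at most $n|K:Q|$ conjugacy classes, and Landau's theorem applies.

If $c$ is not moved, notice that $a^{\ell^i}$ induces on $R_{i+1}$ an automorphism of order dividing $\ell$, with fixed point subgroup $R_i$. By Theorem~\ref{theorem:quoted}(2), the derived length of $R_{i+1}$ is bounded, and Step~3 applies.
\end{proof}

\section{Proof of Theorem~\ref{result:main}}

In this section $G$ is a group with $|\irr_p(G)|\leq n$, $P$ is a Sylow $p$-subgroup of $G$ and $N=\no{G}{P}$.

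A chief factor $M/K$ of $G$ is \emph{active} if it is not a $p$-group and is not centralized by $P$. If it is not active, then $NK=NM$. An active factor is \emph{tame} in either of the following cases:
\begin{enumerate}[(i)]
\item it is abelian, and $G/\ce{G}{M/K}$ has a normal Sylow $p$-subgroup;
\item it is a direct power of a group in $\cR_p$, and $P$ induces inner automorphisms on it.
\end{enumerate}
The other active factors are \emph{wild}. These notions depend only on the $G$-isomorphism type of the factor.

We say that $M/K$ \emph{carries a character} if some $\chi\in\irr_p(G)$ has $K$, but not $M$, in its kernel. At most $n$ factors of a chief series carry a character. The idea of comparing chains and characters one chief factor at a time appears in \cite{CZ}.

\begin{lemma}
\label{lemma:tame}
\begin{enumerate}[\rm(a)]
\item If $G$ has no wild chief factor, then a chief series of $G$ has at most $n$ active factors, and $c_p(G)\leq n$.
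\item If $p=2$, then a chief series of $G$ has at most $n$ active factors.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $M/K$ be tame. We claim that it carries a character and that $NK$ is maximal in $NM$. We may assume that $K=1$. Let $C=\ce{G}{M}$.

In case (i), $G=NC$ by the Frattini argument, so $N$ acts irreducibly on $M$ and is maximal in $NM$. Also, $P$ fixes no non-principal character of $M$, so all such characters lie in singular orbits.

In case (ii), $M$ has characters of degree divisible by $p$. Since $P\leq M\times C$, we have $N\cap M=\no{M}{P\cap M}$. This is a product of Borel subgroups, one in each simple factor. As the factors have BN-rank one, every overgroup of $N\cap M$ in $M$ is obtained by replacing some of these Borel subgroups by the whole factor. Since $G=MCN$, the group $N$ is transitive on the factors. So $N$ is maximal in $NM$, and the claim is proved.

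Now let $1=G_0<\dots<G_t=G$ be a chief series and let $N=H_0<\dots<H_l=G$. For fixed $i$, the subgroups $N(H_j\cap G_i)G_{i-1}$ increase with $j$ from $NG_{i-1}$ to $NG_i$, and they meet $G_i$ in $(H_j\cap G_i)G_{i-1}$. By the claim, the latter subgroup changes at most once if $G_i/G_{i-1}$ is active, and never otherwise. Comparing orders, each step $H_j<H_{j+1}$ produces a change for some $i$. Hence $l$ is at most the number of active factors, which is at most $n$.

(b) We show that an active minimal normal subgroup $M$ carries a character. If $M$ is non-abelian, it has even order and $\irr_2(M)\neq\emptyset$. Otherwise $|M|$ is odd, and some element of $P$ inverts a non-principal $\lambda\in\irr(M)$. The stabilizer of $\lambda$ has index $2$ in that of $\{\lambda,\overline{\lambda}\}$, so the orbit of $\lambda$ is singular.
\end{proof}

In the next lemma the shape of the bounds matters. We say that a quantity is \emph{$m$-small} if it is at most $\exp(c(\log m)^c)$ for some bounded $c$. This kind of bound is preserved by a bounded number of products and substitutions.

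\begin{lemma}
\label{lemma:descent}
Let $M\lhd G$ have index $m$, and suppose that $G/M$ has no normal Sylow $p$-subgroup. Let $K\leq M$ be normal in $G$. Then $|M:K|$ is $m$-small in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $M/K$ is abelian;
\item $M/K$ is a chief factor of $G$;
\item $NK=NM$.
\end{enumerate}
Consequently, if a chief series of $G$ has at most $n$ active factors, then $|G|$ is $m$-small.
\end{lemma}

\begin{proof}
We may assume that $K=1$. Let $L=\rup{p'}{G}$, and notice that $LM/M$ has no normal Sylow $p$-subgroup.

(a) Let $B=\irr(M)$. The $G$-orbits on $B$ have length at most $m$, and all but at most $n$ of them meet $\ce{B}{P}$. Hence $|B:\ce{B}{P}|\leq(n+1)m$. The group $LM/M$ is generated by at most $\log_2m$ conjugates of $PM/M$, so $|B:\ce{B}{L}|$ is $m$-small.

The characters in $B$ which extend to $LM$ form the kernel $B_1$ of the transgression map $\ce{B}{L}\to H^2(LM/M,\mathbb{C}^\times)$. The last group has order at most $m^{\log_2m}$, by Green's bound \cite{Green} applied to the Sylow subgroups. By Gallagher's theorem, each member of $B_1$ lies under a character in $\irr_p(LM)$, and hence under one in $\irr_p(G)$. Thus $|B_1|\leq nm$.

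For the other parts we use the following observation. If $D$ and $E$ are normal subgroups of $G$ with $D\cap E=1$, and $D$ has no normal Sylow $p$-subgroup, then $G$ has at most $n$ orbits on $\irr(E)$. To see this, fix $\psi\in\irr_p(D)$ and consider the characters $\psi\times\theta$ of $D\times E$.

(b) By (a), we may assume that $M$ is a product of $k$ non-abelian simple groups. Let $C=\ce{G}{M}$. If $P\nleq MC$, then $|M|$ is bounded by Theorem~\ref{theorem:nonabelian}. If $P\leq MC$, then $C\cong MC/M$ has no normal Sylow $p$-subgroup, so $G$ has at most $n$ orbits on $\irr(M)$. Hence $k\leq n$, and $|M|$ is bounded by Corollary~\ref{corollary:orbits}.

(c) Here $M\leq N$, so $P_0=P\cap M$ is normal in $G$. Suppose first that $P_0=1$. Then $M$ centralizes $P$, and hence $L$, so $Z=M\cap L$ is abelian. Applying the observation to $L/Z$ and $M/Z$, we see that $G$ has at most $n$ orbits on $\irr(M/Z)$. So there are at most $n$ chief factors between $Z$ and $M$. We apply (b) to each of them in turn, and then (a) to $Z$.

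In general, this shows that $|G:P_0|$ is $m$-small. The non-linear irreducible characters of $P_0$ form at most $n$ orbits under $G$, so $P_0$ has derived length at most $n+1$. We apply (a) along its derived series.

For the last statement, take a chief series through $M$. Use (b) for each active factor below $M$, and (c) for each maximal run of factors which are not active.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{result:landau}]
If $p=2$, the theorem follows from Lemmas~\ref{lemma:tame}(b) and~\ref{lemma:descent}. Let $G$ be $p$-solvable, and let $G/M$ be the given quotient. In this proof, bounds may depend on $m$ as well as on $n$. Define
\[ L_1=\rup{p'}{G},\qquad K_i=\rup{p}{L_i},\qquad L_{i+1}=\rup{p'}{K_i}. \]

We first bound $|G:K_1|$. Let $K=M\cap K_1$. The group $(PM\cap PK_1)/K$ embeds in $PM/M\times PK_1/K_1$, so it is a $p$-group, and $PM\cap PK_1=PK$. Since $PK_1\lhd G$, the subgroup $NM$ normalizes $PK$. Thus $NM=NK$, and $|G:K|$ is bounded by Lemma~\ref{lemma:descent}(c).

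Suppose now that $K_i\neq1$ and that $|G:K_i|$ is bounded. Then $X=K_i/L_{i+1}$ is a non-trivial $p'$-group. Let $P_i=P\cap L_i$. As $\rup{p'}{L_i}=L_i$, we have $X=[X,P_i]$. A character of $X$ which is not $P_i$-invariant lies in a singular orbit of $L_i$, and hence of $G$. So there are at most $n|G:K_i|$ such characters, and $|X|$ is bounded by Theorem~\ref{result:coprime}. The group $G/L_{i+1}$ has no normal Sylow $p$-subgroup and $L_{i+1}/K_{i+1}$ is a $p$-group. Therefore $|G:K_{i+1}|$ is bounded, by Lemma~\ref{lemma:descent}(c).

Finally, $P_i$ moves some character of $X$, so some member of $\irr_p(G)$ has $L_{i+1}$, but not $K_i$, in its kernel. Hence $K_{n+1}=1$, and the theorem follows.
\end{proof}

It remains to show that a wild factor forces a small quotient without a normal Sylow $p$-subgroup. For this we need the following consequence of a theorem of Feit and Tits \cite{FT}. If a non-abelian simple group $S$ is a composition factor of a subgroup of $\GL_d(r)$, with $r$ prime, then either $S$ has a non-trivial projective representation of degree at most $d$ in characteristic $r$, or $S$ embeds in $\op{Sp}_{2e}(2)$ for some $e$ with $2^e\leq d$. Combining this with the bounds of Landazuri and Seitz \cite{LS}, we get
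\begin{equation}
\label{equation:FT}
\log|S|\leq c_0(\log 2d)^2\qquad\text{if $S\in\cR_p$ and $r\neq p$,}
\end{equation}
where $c_0$ is an absolute constant.

\begin{lemma}
\label{lemma:linear}
Let $H$ be an irreducible subgroup of $\GL_d(r)$, where $r\neq p$ is a prime. Suppose that $|\irr_p(H)|\leq n$, that $H$ has no wild chief factor, and that $H$ has no normal Sylow $p$-subgroup. Then $|H|$ is $2d$-small.
\end{lemma}

\begin{proof}
In this proof $P$ is a Sylow $p$-subgroup of $H$ and $L=\rup{p'}{H}$. Let $X\lhd H$ be maximal such that $H/X$ has no normal Sylow $p$-subgroup. Then $H/X$ has a unique minimal normal subgroup $W=Y/X$. We have $PY\lhd H$, and $W$ is active.

If $W$ is non-abelian, it has trivial centralizer in $H/X$. If $W$ is abelian, then $\ce{W}{P}$ is normal in $H/X$, and hence trivial. In that case $W$ is complemented by the normalizer of $PX/X$, and by uniqueness it is its own centralizer. In both cases $|H:X|\leq|W||\Aut(W)|\leq|W|^{1+\log_2|W|}$. By Lemmas~\ref{lemma:tame}(a) and~\ref{lemma:descent}, it is enough to prove that $|W|$ is $2d$-small.

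Suppose that $W$ is non-abelian. Then $W\cong S^k$ with $S\in\cR_p$. Products of Steinberg and principal characters show that $k\leq n$, and we are done by \eqref{equation:FT}.

We can now assume that $W$ is an $\ell$-group, for a prime $\ell\neq p$. Let $A\lhd H$ be minimal such that $AX=Y$. Then $A_1=A\cap X$ contains every proper $H$-invariant subgroup of $A$. In particular, $A=[A,L]\leq L$, and $A=\rup{s}{A}$ for every prime $s\neq\ell$.

Let $U$ be a chief factor of $H$ inside $A$. Recall that $U$ is not wild. If $U$ were non-abelian, $L$ would induce only inner automorphisms on it, so that $A/\ce{A}{U}\cong U$. This is impossible, because $\ce{A}{U}\leq A_1$ and $A/A_1$ is abelian. If $U$ is an abelian $p'$-group, then $L/\ce{L}{U}$ is a $p$-group, so $A$ centralizes $U$. Hence $A$ has a normal $s$-complement for every prime $s\neq p$. It follows that $A$ has a normal Sylow $p$-subgroup $P_1$, and that $\overline{A}=A/P_1$ is an $\ell$-group.

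We claim that $\overline{A}$ has an $H$-invariant character $\chi$ of degree at most $2d$ whose kernel is a proper subgroup, and so lies in $\overline{A_1}$.

If $P_1=1$, then $\ell\neq r$ because $H$ is irreducible, and we take the Brauer character of the natural module. Suppose that $P_1\neq1$. Then $\overline{A}$ acts non-trivially on $P_1/\Phi(P_1)$, since otherwise $P_1$ would be a direct factor of $A$. We take the Brauer character of this module. The group $P_1$ is monomial over $\overline{\FF}_r$, so it is an extension of an abelian group of rank at most $d$ by a group of order at most $p^d$. Thus it is generated by $2d$ elements, and the claim is proved.

Since $\ce{W}{P}=1$, the class of every element of $\overline{A}\smallsetminus\overline{A_1}$ lies in a singular $H$-orbit. By Lemma~\ref{lemma:classes}, applied in $H/P_1$, there are at most $n$ such orbits. So $\chi$ takes at most $n$ values $\alpha_1,\dots,\alpha_j$ outside $\overline{A_1}$, none of them equal to $\chi(1)$.

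As in the proof of the Burnside--Brauer theorem, consider
\[ \psi=\prod_{i=1}^j(\chi-\alpha_i)\qquad\text{and}\qquad\Xi=1+\chi+\dots+\chi^n. \]
The class function $\psi$ is non-zero and vanishes outside $\overline{A_1}$. Hence $\psi\lambda=\psi$ for every $\lambda\in\irr(\overline{A}/\overline{A_1})$. Choose $\theta\in\irr(\overline{A})$ with $[\psi,\theta]\neq0$. Then $[\psi,\theta\lambda]\neq0$ for all $\lambda$, so all the characters $\theta\lambda$ are constituents of $\Xi$. Therefore every $\lambda$ is a constituent of $\Xi\overline{\Xi}$, and
\[ |W|\leq\Xi(1)^2\leq(2d+1)^{2n}. \qedhere \]
\end{proof}

\begin{proposition}
\label{proposition:wild}
If $G$ has a wild chief factor, then $G$ has a quotient of bounded order without a normal Sylow $p$-subgroup.
\end{proposition}

\begin{proof}
Take the highest wild factor of a chief series. Passing to a quotient, we may assume that it is a minimal normal subgroup $M$, and then $G/M$ has no wild chief factor. Let $H=G/\ce{G}{M}$. We show that $H$ is the required quotient.

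If $M$ is non-abelian, then $|M|$ is bounded by Theorem~\ref{theorem:nonabelian}, and so is $|H|$. Moreover, $p$ divides $|H|$, while $H$ has no non-trivial normal $p$-subgroup.

Suppose that $M$ is abelian of order $r^d$, for a prime $r\neq p$. Since $M$ is wild, $H$ has no normal Sylow $p$-subgroup. As $H$ is a quotient of $G/M$, Lemma~\ref{lemma:linear} shows that $|H|$ is $2d$-small.

Let $V=\irr(M)$. All but at most $n$ of the $H$-orbits on $V$ meet $\ce{V}{P}$, so $|V:\ce{V}{P}|\leq(n+1)|H|$. The group $\rup{p'}{H}$ has no non-trivial fixed point on $V$, and it is generated by at most $\log_2|H|$ Sylow $p$-subgroups. Hence
\[ 2^d\leq|V|\leq\bigl((n+1)|H|\bigr)^{\log_2|H|}. \]
The right-hand side is $2d$-small. Therefore $d$ is bounded, and so is $|H|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{result:main}]
Suppose that $c_p(G)>n$. By Lemma~\ref{lemma:tame}(a), $G$ has a wild chief factor. By Proposition~\ref{proposition:wild}, $G$ has a quotient of bounded order $m$ without a normal Sylow $p$-subgroup. Since $p$ divides $m$, the prime $p$ is bounded. If $p=2$ or $G$ is $p$-solvable, then $|G|$ is bounded by Theorem~\ref{result:landau}.
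\end{proof}

\begin{thebibliography}{99}

\bibitem{CZ} G. Chen, W. Zhao, \emph{A counterexample to a conjecture of Moret\'o}, arXiv:2609.26471 (2026).

\bibitem{FT} W. Feit, J. Tits, \emph{Projective representations of minimum degree of group extensions}, Canad. J. Math. 30 (1978), 1092--1102.

\bibitem{FG} J. Fulman, R. M. Guralnick, \emph{Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements}, Trans. Amer. Math. Soc. 364 (2012), 3023--3070.

\bibitem{GM} M. Geck, G. Malle, \emph{The Character Theory of Finite Groups of Lie Type}, Cambridge University Press, 2020.

\bibitem{GGLMNT} D. Goldstein, R. M. Guralnick, M. L. Lewis, A. Moret\'o, G. Navarro, P. H. Tiep, \emph{Groups with exactly one irreducible character of degree divisible by $p$}, Algebra Number Theory 8 (2014), 397--428.

\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, American Mathematical Society, 1998.

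\bibitem{GO} A. Granville, K. Ono, \emph{Defect zero $p$-blocks for finite simple groups}, Trans. Amer. Math. Soc. 348 (1996), 331--347.

\bibitem{Green} J. A. Green, \emph{On the number of automorphisms of a finite group}, Proc. Roy. Soc. London Ser. A 237 (1956), 574--581.

\bibitem{Grittini} N. Grittini, \emph{On the degrees of irreducible characters fixed by some field automorphism in finite groups}, arXiv preprint (2023).

\bibitem{Hartley} B. Hartley, \emph{A general Brauer--Fowler theorem and centralizers in locally finite groups}, Pacific J. Math. 152 (1992), 101--117.

\bibitem{HT} B. Hartley, V. Turau, \emph{Finite soluble groups admitting an automorphism of prime power order with few fixed points}, Math. Proc. Cambridge Philos. Soc. 102 (1987), 431--441.

\bibitem{Isaacs} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Dover, 1994.

\bibitem{Khukhro} E. I. Khukhro, \emph{Groups and Lie rings admitting an almost regular automorphism of prime order}, Mat. Sb. 181 (1990), 1207--1219.

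\bibitem{LS} V. Landazuri, G. M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra 32 (1974), 418--443.

\bibitem{MMRS} G. Malle, A. Moret\'o, N. Rizo, A. A. Schaeffer Fry, \emph{A Brauer--Galois height zero conjecture}, arXiv:2402.08361 (2024).

\bibitem{Moreto} A. Moret\'o, \emph{The Main Problem of Block Theory: Picky Elements and Subnormalizers}, arXiv:2604.24565 (2026).

\bibitem{NT} G. Navarro, P. H. Tiep, \emph{Characters of relative $p'$-degree over normal subgroups}, Ann. of Math. 178 (2013), 1135--1171.

\bibitem{Shalev} A. Shalev, \emph{On almost fixed point free automorphisms}, J. Algebra 157 (1993), 271--282.

\end{thebibliography}

\end{document}
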